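\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{xrem}{Remark}

\numberwithin{equation}{section}

\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calspdf}{\mathcal{S}_{\mathrm{pdfin}}}
\newcommand{\calsf}{\mathcal{S}_{\mathrm{fin}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ndfto}{\nleqslant_{\mathrm{dfto}}}
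\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\seq}{seq}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Factorials and finite permutation groups]{Factorials of infinite cardinals and finite permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Write $\cals(x)$ for the set of permutations of a set $x$. For a subgroup $H$ of $\cals(n)$,
write $x^{(H)}$ for the set of injective $n$-tuples from $x$ taken modulo $H$.
Call $H$ wild if it has subgroups $1\neq N\trianglelefteq K$ such that the points moved by $N$
have pairwise distinct stabilizers in $K$, and tame otherwise. We prove the following.
\begin{enumerate}
  \item In $\ZF$, a Dedekind infinite $\cals(x)$ has no finite-to-one map into
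        the union of all $x^{(H)}$ with $H$ tame.
  \item In $\ZF$, if $x$ is infinite and $H$ is tame, then $\cals(x)$ does not inject into $x^{(H)}$.
  \item For every wild $H$, it is consistent with $\ZF$ that $\cals(x)$ and $x^{(H)}$
        are equinumerous for some Dedekind infinite $x$.
\end{enumerate}
In particular $\fa!=[\fa]^3$ is consistent, which answers a question of Shen and Yuan.
For each $H$, we determine all the order relations between $|\cals(x)|$ and $|x^{(H)}|$
that are consistent with $\ZF$.
\end{abstract}

\subjclass[2020]{Primary 03E10, 03E25; Secondary 03E35, 20B05}

\keywords{$\ZF$, factorial, finite-to-one map, permutation group, permutation model}

\maketitle

\section{Introduction}
The factorial $\fa!$ of a cardinal $\fa=|x|$ is the cardinality of the set $\cals(x)$ of permutations of $x$.
Its study in $\ZF$ began with Dawson and Howard \cite{DH}, who showed that $\fa<\fa!$ whenever $\fa\geqslant3$.
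Sonpanow and Vejjajiva \cite{SV} obtained $\fa^n<\fa!$ for infinite $\fa$.

In \cite[Theorems~3.5 and~3.13]{SY}, Shen and Yuan proved that a Dedekind infinite $\cals(x)$
has no Dedekind finite to one map into the set $\calsf(x)$ of permutations moving finitely many points,
nor into the larger target $\seq(\calspdf(x))$ (see Section~\ref{s:prelim} for notation).
They deduced that $[\fa]^2<\fa!$ and $[[\fa]^2]^2<\fa!$.
In the other direction, they showed that $\fa!<[\fa]^3$ is consistent with $\ZF$,
and asked whether $\fa!=[\fa]^3$ is consistent \cite[Theorem~4.12 and Question~6.4]{SY}.
Later, Hu and Shen \cite[Theorem~3.1]{HuShen} proved that, for any infinite $x$,
no map from $\cals(x)$ to the permutations moving at most $n$ points has fibres of bounded finite size.

We determine the exact range of these results among sets of finite structures on $x$.
An isomorphism type of structures with $n$ points is described by its automorphism group $H\leqslant\cals(n)$.
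The copies of this type in $x$ form a set $x^{(H)}$, of cardinality $\fa^{(H)}$;
for example, $[\fa]^n=\fa^{(\cals(n))}$.
We call $H$ \emph{wild} if it has subgroups $1\neq N\trianglelefteq K$ such that the points moved by $N$
have pairwise distinct stabilizers in $K$, and \emph{tame} otherwise.
The groups that occur in $\calsf(x)$ are tame, and so are their subgroups and all nilpotent groups.

Let $\calt(\fa)$ be the cardinality of the set of all finite structures on $x$ with a tame group.
Our first main theorem (Theorem~\ref{t:main}) states that, in $\ZF$,
\[
\aleph_0\leqslant\fa!\quad\text{implies}\quad\fa!\ndfto\seq\bigl(\calspdf(\fa)+\calt(\fa)\bigr).
\]
The theorem of Hu and Shen also extends to all tame structures (Theorem~\ref{t:bounded}),
so $\fa!\nleqslant\fa^{(H)}$ for every tame $H$ and every infinite $\fa$.

Our second main theorem (Theorem~\ref{t:model}) shows that no further group can be admitted in either result:
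for every wild $H$, each of
\[
\fa!=\fa^{(H)}\qquad\text{and}\qquad\fa!<\fa^{(H)}
\]
is consistent with $\ZF$, with $\fa$ Dedekind infinite.
Hence $\fa!=[\fa]^n$ is consistent for each $n\geqslant3$, and the question of Shen and Yuan has a positive answer.
We also find the groups $H$ for which $\ZF$ proves $\fa^{(H)}<\fa!$.
Together, these results decide which of $<$, $=$, $>$ and incomparability can hold between $\fa!$
and any given finite sum of cardinals $\fa^{(H)}$ (Theorem~\ref{t:table}).

Several of our tools come from earlier work.
The diagonal argument for permutations is that of \cite[Theorem~3.1]{SY},
and the comparison of an exponential with a polynomial in Theorem~\ref{t:bounded} follows \cite{HuShen}.
Our model codes permutations by finite sets of new atoms, as does the model in \cite[\S4.3]{SY},
which in turn descends from \cite{HS}. It uses whole levels as supports, as in \cite[\S3.1]{Shen}.
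The use of conditions on finite groups to decide statements about choice goes back to Mostowski \cite{Mostowski}.

\section{Preliminaries}\label{s:prelim}
We work in $\ZF$, except when constructing models, and mostly keep the notation of \cite{SY}.
For $\fa=|x|$ and $\fb=|y|$, the relations $\fa\leqslant\fb$, $\fa\leqslant^\ast\fb$ and $\fa\leqslant_{\mathrm{dfto}}\fb$
assert the existence of, respectively, an injection from $x$ into $y$, a surjection from a subset of $y$ onto $x$,
and a map from $x$ into $y$ whose fibres are Dedekind finite (a \emph{Dedekind finite to one} map).
A set is \emph{power Dedekind finite} if its power set is Dedekind finite.
We shall often use the fact that a well-orderable Dedekind finite set is finite.

The finite subsets, the $n$-element subsets and the finite sequences of $x$ form the sets $\fin(x)$, $[x]^n$ and $\seq(x)$.
The set of points moved by a permutation $u$ is $\mov(u)$, and for a permutation group $N$ we put $\mov(N)=\bigcup_{u\in N}\mov(u)$.
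The sets $\cals_n(x)$, $\calsf(x)$ and $\calspdf(x)$ consist of those $u\in\cals(x)$ for which $\mov(u)$
has at most $n$ elements, is finite, and is power Dedekind finite, respectively.
The same symbols denote the induced operations on cardinals.
Cycles are written as $(a_0;\dots;a_k)$, and $K_a$ is the stabilizer of a point $a$ in a group $K$.

We need two results from \cite{SY}, namely Fact~2.13 and part of Theorem~3.7.

\begin{fact}\label{f:SY}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
  \item If $y$ is power Dedekind finite, then $\cals(y)$ is Dedekind finite.
  \item If $\cals(x)$ is Dedekind infinite, then $\wp(\omega)$ injects into $\cals(x)$.
\end{enumerate}
\end{fact}

\subsection{Finite structures}

\begin{definition}
Let $H\leqslant\cals(n)$, where $n\in\omega$; we call $n$ the \emph{degree} of $H$.
An \emph{$H$-structure} on $x$ is a set
\[
z=tH=\{t\circ h\mid h\in H\},
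\]
where $t:n\to x$ is injective. Its \emph{carrier} is $\car(z)=\ran(t)$,
and its \emph{automorphism group} is $\Aut(z)=tHt^{-1}\leqslant\cals(\car(z))$.
The set of $H$-structures on $x$ is denoted by $x^{(H)}$.
A \emph{structure} is an $H$-structure for some $H$.
\end{definition}

\begin{definition}
A \emph{species} is a sequence $F=\langle H_j\mid j<s\rangle$, where $0<s\leqslant\omega$
and $H_j\leqslant\cals(n_j)$ for some $n_j\in\omega$. It is a \emph{polynomial} if $s$ is finite. We put
\[
F(x)=\bigcup_{j<s}\{j\}\times x^{(H_j)}\qquad\text{and}\qquad F(|x|)=|F(x)|.
\]
\end{definition}

The name is borrowed from Joyal \cite{Joyal}.
Consider any kind of object that is built on a finite subset of $x$ and can be transported along bijections.
List representatives $o_j$ of the isomorphism types, with $o_j$ built on $n_j$, and let $H_j$ be the automorphism group of $o_j$.
Sending $(j,tH_j)$ to the image of $o_j$ under $t$ identifies $F(x)$ with the set of all such objects.
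In this way $x^n$, $[x]^n$, $[[x]^2]^2$ and $\cals_n(x)$ are given by polynomials,
while $\seq(x)$, $\fin(x)$ and $\calsf(x)$ are given by species.

\subsection{Tame and wild groups}

\begin{definition}
Let $H$ be a group of permutations of a finite set $y$.
\begin{enumerate}
  \item A \emph{witness} for $H$ is a pair $(N,K)$ of groups such that $1\neq N\trianglelefteq K\leqslant H$
        and $K_a\neq K_b$ for all distinct $a,b\in\mov(N)$.
        The set $\mov(N)$ is then $K$-invariant, and the least size of a $K$-orbit in it is the \emph{width} of the witness.
  \item $H$ is \emph{wild} if it has a witness, and \emph{tame} otherwise.
  \item $H$ is a \emph{centralizer group} if, for some $\sigma\in\cals(y)$,
        \begin{equation}\label{e:cent}
        H=\{h\in\cals(y)\mid h\sigma=\sigma h\text{ and }\mov(h)\subseteq\mov(\sigma)\}.
        \end{equation}
\end{enumerate}
A species is tame if all of its groups are tame, and wild otherwise.
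A structure is tame if its automorphism group is tame.
We write $\calt(x)$ for the set of tame structures on $x$,
and $\calt_n(x)$ for the set of those whose carrier has at most $n$ points.
\end{definition}

The groups in the species for $\cals_n(x)$ and $\calsf(x)$ are centralizer groups.

\begin{fact}\label{f:groups}
Let $H$ be a group of permutations of a finite set $y$.
\begin{enumerate}[label=\upshape(\roman*)]
  \item If $H$ is a subgroup of a centralizer group, then $H$ is tame.
  \item If $H$ is nilpotent, then $H$ is tame.
  \item If $H$ is transitive and $|y|\geqslant2$, then $H$ is wild if and only if
        distinct points of $y$ have distinct stabilizers in $H$.
\end{enumerate}
\end{fact}
\begin{proof}
For (i) and (ii), let $1\neq N\trianglelefteq K\leqslant H$ and $a\in\mov(N)$.
It is enough to find $b\neq a$ with $K_b=K_a$, since such a $b$ also lies in $\mov(N)$.
In case (i), take $b=\sigma(a)$, where $\sigma$ defines the centralizer group.
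In case (ii), the proper subgroup $K_a$ of $K$ is normalized by some $k\in K\setminus K_a$; take $b=k(a)$.

(iii) If the stabilizers are distinct, then $(H,H)$ is a witness.
If $H_a=H_b$ and $a\neq b$, then $h(a)\mapsto h(b)$ ($h\in H$) is a well-defined permutation of $y$
which has no fixed points and commutes with $H$, so (i) applies.
\end{proof}

\begin{xrem}
The definition needs both $N$ and $K$.
Let $H\cong\cals(3)$ act naturally on three points and through the sign on two further points.
If $N$ is its subgroup of order $3$, then $(N,H)$ is a witness, but there is no witness of the form $(K,K)$.
The same abstract group acting diagonally on two copies of $3$ is tame, by Fact~\ref{f:groups}(i).
\end{xrem}

\section{Structures with tame automorphism groups}\label{s:ZF}
This section contains the results provable in $\ZF$. The plan is the following.
Given a map from $\cals(x)$ into $\calt(x)$, we look only at objects that are ordinal definable from it.
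We single out the minimal definable subsets of $x$ that are moved by definable permutations.
These subsets determine a definable tame structure up to finitely many possibilities,
whereas a diagonal argument shows that the definable permutations outnumber them.

Fix a set $p$, and call a set \emph{definable} if it is ordinal definable from the single parameter $p$.
We use the following standard facts, whose proofs need no choice and allow a parameter
(cf.~\cite{MS} or \cite[Chap.~13]{Jech2003}).
The class of definable sets, and a well-ordering of this class, are given by formulas with parameter $p$.
A set defined by a formula from finitely many definable sets is definable.
Every constructible set is definable.
Note that the elements of a definable set need not be definable.

Let $x$ be definable, and let $D$ be the set of definable permutations of $x$.
Then $D$ is definable and has a definable well-ordering.

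\begin{definition}
A \emph{cell} is a minimal non-empty definable subset of $x$.
A cell $c$ is \emph{active} if $c\subseteq\mov(u)$ for some $u\in D$.
For a structure $z$ on $x$, $\act(z)$ is the set of points of $\car(z)$ that lie in active cells.
\end{definition}

A cell that meets a definable set is included in it.
Hence distinct cells are disjoint, and a cell is active as soon as one of its points is moved by a member of $D$.
Every member of $D$ maps cells onto cells.

\begin{fact}\label{f:cells}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
  \item A definable power Dedekind finite set $y\subseteq x$ is a union of finitely many cells.
  \item If $f$ is a definable bijection from a cell $c$ onto a cell $d$ and $f\neq\mathrm{id}_c$, then $c$ is active.
\end{enumerate}
\end{fact}
\begin{proof}
(i) The definable subsets of $y$ form a well-orderable, hence finite, subalgebra of $\wp(y)$.
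Its minimal non-empty members are cells.

(ii) Extend $f$ (if $c=d$) or $f\cup f^{-1}$ (if $c\neq d$) by the identity to a member of $D$.
\end{proof}

\begin{lemma}\label{l:blocks}
There are a definable partition $\Pi$ of the set of active cells into blocks of at most three cells,
and a definable map $P\mapsto w_P$ from $\Pi$ into $D$, such that $\emptyset\neq\mov(w_P)\subseteq\bigcup P$ for all $P\in\Pi$.
\end{lemma}
\begin{proof}
Call two active cells equivalent if there is a definable bijection between them.
An equivalence class with one member is taken as a block.
Any other class is enumerated as $\langle c_\xi\mid\xi<\gamma\rangle$ according to the well-ordering of the definable sets,
and is cut into the pairs $\{c_{2\cdot\xi},c_{2\cdot\xi+1}\}$.
At most one cell is left over, and we add it to the first pair. This defines $\Pi$.

If a block $P$ contains two cells, then some member of $D$ interchanges them and fixes all other points.
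If $P=\{c\}$, take $u\in D$ with $c\subseteq\mov(u)$.
Then $u[c]$ is an active cell equivalent to $c$, so $u[c]=c$, and $u\upharpoonright c$ extends by the identity to a member of $D$.
In either case we may let $w_P$ be the least $w\in D$ with $\emptyset\neq\mov(w)\subseteq\bigcup P$.
\end{proof}

The next lemma is the only step of the argument that uses tameness.

\begin{lemma}\label{l:key}
There is a non-decreasing function $\beta:\omega\to\omega$, independent of $p$ and $x$,
such that for every finite $r\subseteq x$, at most $\beta(|r|)$ definable structures $z\in\calt(x)$ satisfy $\act(z)=r$.
\end{lemma}
\begin{proof}
Let $m=|r|$, let $E$ be the set of bijections from $m$ onto $r$, and let $b=m!$.
Say that a cell is \emph{attached} to $r$ if it is not active and is the range of a definable function $g$ with $\dom(g)\subseteq E$.
Such a cell has at most $b$ points.
Suppose that $c$ and $c'$ are attached by means of $g$ and $g'$,
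and that $g$ and $g'$ have the same domain and induce the same equivalence relation on it.
Then $g(v)\mapsto g'(v)$ is a definable bijection from $c$ onto $c'$, and so $c=c'$ by Fact~\ref{f:cells}(ii).
Hence at most $2^{b^2}$ cells are attached to $r$.

Let $r^+$ be the union of $r$ and these cells,
and let $\beta(m)$ be the number of structures on a set with $m+b\cdot2^{b^2}$ elements.
It suffices to prove that $\car(z)\subseteq r^+$ for every definable $z\in\calt(x)$ with $\act(z)=r$.

Let such a $z$ be an $H$-structure, where $H\leqslant\cals(n)$ is tame.
Let $e$ be a minimal non-empty definable subset of the finite set $z$, and put
\[
K=\{h\in H\mid eh=e\},\qquad\text{where }eh=\{t\circ h\mid t\in e\}.
\]
Then $K$ is a subgroup of $H$.
If $t,t'\in e$, then $t'=t\circ h$ for some $h\in H$.
The set $e\cap eh$ is definable and contains $t'$, so $e\subseteq eh$, and therefore $e=eh$ by finiteness. Thus
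\begin{equation}\label{e:torsor}
e=tK\quad\text{for every }t\in e.
\end{equation}

For $i<n$, let $c_i=\{t(i)\mid t\in e\}$. This set is a cell:
if $d$ is a non-empty definable subset of $c_i$, then $\{t\in e\mid t(i)\in d\}$ equals $e$ by minimality.
We have $\car(z)=\bigcup_{i<n}c_i$, and $c_{k(i)}=c_i$ for $k\in K$.
Hence the set
\[
\rho=\{i<n\mid c_i\text{ is active}\}
\]
is $K$-invariant, and $t[\rho]=r$ for all $t\in e$.
Let $N$ be the normal subgroup of $K$ consisting of the elements that fix $\rho$ pointwise.

Suppose that $i\neq j$ and $K_i=K_j$.
By \eqref{e:torsor}, $\{(t(i),t(j))\mid t\in e\}$ is a bijection from $c_i$ onto $c_j$.
It is definable and has no fixed points, so $i\in\rho$ by Fact~\ref{f:cells}(ii).
Since $\mov(N)$ is disjoint from $\rho$, the points of $\mov(N)$ have pairwise distinct stabilizers in $K$.
As $H$ is tame, it follows that $N=1$.

Let $\varepsilon:m\to\rho$ be the increasing enumeration of $\rho$.
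By \eqref{e:torsor} and $N=1$, the map $t\mapsto t\circ\varepsilon$ is an injection from $e$ into $E$.
So for each $i<n$, $\{(t\circ\varepsilon,t(i))\mid t\in e\}$ is a definable function from a subset of $E$ onto $c_i$.
Thus each $c_i$ is either active, and then included in $r$, or attached to $r$.
\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{t:main}
If $\fa$ is a cardinal and $\fa!$ is Dedekind infinite, then
\[
\fa!\ndfto\seq\bigl(\calspdf(\fa)+\calt(\fa)\bigr).
\]
In particular, $\fa!\ndfto F(\fa)$ for every tame species $F$.
\end{theorem}
\begin{proof}
Let $|x|=\fa$, and let $W$ be the disjoint union of $\calspdf(x)$ and $\calt(x)$.
For tame $F$ we have $F(x)\subseteq\omega\times\calt(x)$, and this set injects into $\seq(W)$ by means of constant sequences.
So only the first assertion needs proof.

Suppose that $\Phi:\cals(x)\to\seq(W)$ is Dedekind finite to one.
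By Fact~\ref{f:SY}(ii), there is an injection $h:\wp(\omega)\to\cals(x)$.
Take $p=(x,\Phi,h)$, and let $\Pi$ and $w_P$ be as in Lemma~\ref{l:blocks}.

Let $W'$ be the set of definable elements of $W$.
For $v\in W'$, let $r(v)$ be $\mov(v)$ or $\act(v)$, according as $v$ is a permutation or a structure.
By Fact~\ref{f:cells}(i), $r(v)$ is a union of finitely many active cells.
The map $r$ is finite-to-one on $W'$.
For structures this is Lemma~\ref{l:key}.
For permutations, note that if $y$ is power Dedekind finite, then $\{v\in D\mid\mov(v)=y\}$
is well-orderable and injects into $\cals(y)$, so it is finite by Fact~\ref{f:SY}(i).
Since each block of $\Pi$ has at most three cells, it follows that
\[
v\mapsto\bigl\{P\in\Pi\bigm|r(v)\cap\textstyle\bigcup P\neq\emptyset\bigr\}
\]
is a definable finite-to-one map from $W'$ into $\fin(\Pi)$.

Now $\Phi$ maps $D$ into $\seq(W')$, and it is finite-to-one on $D$ because $D$ is well-orderable.
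Hence there is a definable finite-to-one map from $D$ into $\seq(\fin(\Pi))$.
By numbering each fibre in increasing order, we get a definable injection from $D$ into $\omega\times\seq(\fin(\Pi))$.
The blocks of $\Pi$ are definable, so there is a definable bijection between $\Pi$ and an ordinal $\alpha$.
The constructible universe contains an injection from $\omega\times\seq(\fin(\alpha))$ into $\max\{\alpha,\omega\}$.
We therefore obtain a definable injection from $D$ into $\max\{\alpha,\omega\}$.

Suppose that $\alpha$ is finite. Since $h$ maps definable subsets of $\omega$ into $D$,
there is a definable surjection $g$ from $\omega$ onto the set of definable subsets of $\omega$.
But $\{n\in\omega\mid n\notin g(n)\}$ is definable and is not in the range of $g$.

So $\alpha$ is infinite, and there is a definable surjection $g:\Pi\to D$.
Let $u$ be the permutation of $x$ that agrees with $w_P$ on $\bigcup P$ whenever $g(P)$ fixes $\bigcup P$ pointwise,
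and is the identity elsewhere. Then $u\in D$.
For each $P\in\Pi$, exactly one of $u$ and $g(P)$ fixes $\bigcup P$ pointwise.
Thus $u\notin\ran(g)$, a contradiction.
\end{proof}

\subsection{Structures of bounded size}
The hypothesis on $\fa!$ cannot be weakened to the infinity of $\fa$.
Consistently, an infinite $x$ admits a finite-to-one map from $\cals(x)$ into $x$ \cite[Theorem~5.12]{SY},
or an injection from $\cals(x)$ into $\seq(x)$ \cite[Proposition~4.7]{SY}.
Infinity does suffice if both the fibres and the structures are bounded in size.

\begin{theorem}\label{t:bounded}
Let $x$ be infinite and let $n,k\in\omega$.
There is no map from $\cals(x)$ into $\calt_n(x)$ all of whose fibres have at most $k$ elements.
In particular, $\fa!\nleqslant F(\fa)$ for every infinite cardinal $\fa$ and every tame polynomial $F$.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ is such a map. Choose $l_0\geqslant1$ such that
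\[
2^l>k\,\beta(n)\,(3l+1)^n\quad\text{for all }l\geqslant l_0,
\]
choose an injection $q:3l_0\to x$, and take $p=(x,\Phi,q)$.
By Theorem~\ref{t:main}, $\cals(x)$ is Dedekind finite, so $D$ is finite.
Hence the partition $\Pi$ of Lemma~\ref{l:blocks} has a finite number $l$ of blocks.
Each $\{q(i)\}$ is an active cell, so $l\geqslant l_0$.
The products of the $w_P$ over the subsets of $\Pi$ are $2^l$ distinct members of $D$.

For $u\in D$, the structure $\Phi(u)$ is definable,
and $\act(\Phi(u))$ has at most $n$ points and is a union of at most $n$ active cells.
There are at most $3l$ active cells, so this set takes at most $(3l+1)^n$ values.
Lemma~\ref{l:key} gives $|D|\leqslant k\,\beta(n)\,(3l+1)^n<2^l$, a contradiction.

If $F$ is a tame polynomial with $s$ groups, each of degree at most $n$,
then the projection from $F(x)$ into $\calt_n(x)$ has fibres of size at most $s$.
This gives the last assertion.
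\end{proof}

The next proof marks a tuple by a long cycle, as in \cite[Lemma~3.26]{SY}.

\begin{corollary}\label{c:central}
If all groups of a polynomial $F$ are centralizer groups, then $F(\fa)<\fa!$ for every infinite cardinal $\fa$.
\end{corollary}
\begin{proof}
By Fact~\ref{f:groups}(i) and Theorem~\ref{t:bounded}, it suffices to inject $F(x)$ into $\cals(x)$ for infinite $x$.
Let $F=\langle H_j\mid j<s\rangle$, let $\sigma_j$ define $H_j$ as in \eqref{e:cent}, and let $n\geqslant1$ bound the degrees.
Fix pairwise disjoint $(n+1)$-element subsets $C_{j,l}=\{c_{j,l,0},\dots,c_{j,l,n}\}$ of $x$, for $j<s$ and $l\leqslant n$.

Let $i_0<\dots<i_{k-1}$ be the fixed points of $\sigma_j$.
By \eqref{e:cent}, a structure $z=tH_j$ determines, and is determined by,
the sequence $\langle t(i_0),\dots,t(i_{k-1})\rangle$ together with the permutation $v$ of $x$
that extends $t\sigma_jt^{-1}$ by the identity.
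Take the least $l$ for which $C_{j,l}$ is disjoint from $\car(z)$, and send $(j,z)$ to
\[
v\circ\bigl(c_{j,l,0};\dots;c_{j,l,n};t(i_0);\dots;t(i_{k-1})\bigr).
\]
The two factors move disjoint sets of points.
The second is the only cycle of the product that has more than $n$ points,
and $C_{j,l}$ is the only one of the chosen sets included in this cycle.
So the product determines $j$, $l$, the sequence and $v$, and hence $(j,z)$.
\end{proof}

\section{Permutation models}\label{s:perm}
We recall the method from \cite[Chap.~4]{Jech1973}.
Work in set theory with a set $A$ of atoms and with the axiom of choice.
A group $\calg\leqslant\cals(A)$ acts on all sets by $\pi(y)=\{\pi(v)\mid v\in y\}$.
Given a normal ideal of subsets of $A$, a member $E$ of the ideal is a \emph{support} of $y$
if every $\pi\in\calg$ that fixes $E$ pointwise also fixes $y$.
The objects that hereditarily have supports form a model of $\mathsf{ZFA}$.
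Each statement that we establish in such a model concerns only a fixed iterated power set of $A\cup\omega$.
By the Jech--Sochor theorem \cite[Theorem~6.1]{Jech1973}, it is therefore consistent with $\ZF$, provided that $\ZF$ is consistent.

Let $x$ be a $\calg$-invariant set and let $\pi\in\calg$.
Then $\pi$ fixes a permutation $u$ of $x$ if and only if it commutes with $u$ on $x$.
It sends a structure $z=tH$ on $x$ to $(\pi\circ t)H$,
so it fixes $z$ if and only if $\pi\upharpoonright\car(z)\in\Aut(z)$.

\subsection{The basic Fraenkel model}
Here $A$ is denumerable, $\calg=\cals(A)$, and supports are finite.
The arguments of \cite[Lemma~4.2]{SY}, which treat $[A]^3$ and $([A]^2)^2$,
generalize to give the converse of Corollary~\ref{c:central}.

\begin{proposition}\label{p:fraenkel}
If some group of a polynomial $F$ is not a centralizer group,
then it is consistent with $\ZF$ that $\fa!$ and $F(\fa)$ are incomparable for some Dedekind infinite cardinal $\fa$.
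\end{proposition}
\begin{proof}
We use the set $x=A\cup\omega$ in the basic Fraenkel model.
Let $n\geqslant1$ bound the degrees of the groups of $F$.
Suppose that $f:\cals(x)\to F(x)$ is an injection with finite support $E$.
Let $u$ be a cycle on $n+1$ atoms outside $E$, and let $f(u)=(j,z)$.
Take $a\in\mov(u)\setminus\car(z)$ and an atom $b\notin E\cup\mov(u)\cup\car(z)$.
Then $(a;b)$ fixes $f$ and $f(u)$ but moves $u$, which is impossible.

Next, suppose that $f:x^{(H)}\to\cals(x)$ is an injection with finite support $E$.
We complete the proof by showing that $H$ is a centralizer group.
Take $z\in x^{(H)}$ with carrier $y\subseteq A\setminus E$, and let $u=f(z)$.
A permutation of $A$ that fixes $E$ pointwise fixes $z$ if and only if it commutes with $u$.

If $u$ moved an atom $a\notin E\cup y$, then for any atom $b\notin E\cup y\cup\{a,u(a)\}$,
the transposition $(a;b)$ would fix $z$ without commuting with $u$.
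So $u$ fixes all atoms outside $E\cup y$.
If $u$ fixed some $a\in y$, then for any atom $b\notin E\cup y$,
the transposition $(a;b)$ would commute with $u$ and move $z$.
So $y\subseteq\mov(u)$.

Let $\sigma\in\cals(y)$ agree with $u$ on the orbits of $u$ included in $y$, and fix the rest of $y$.
Then $\mov(\sigma)$ is the union of these orbits.
The fixed points of a permutation commuting with $u$ form a union of orbits of $u$.
Hence $\pi\in\cals(y)$, extended by the identity, commutes with $u$
if and only if $\mov(\pi)\subseteq\mov(\sigma)$ and $\pi\sigma=\sigma\pi$.
Thus $\Aut(z)$ is a centralizer group, and so is $H$.
\end{proof}

\section{A permutation model for a wild group}\label{s:model}
In this section we prove the second main theorem.

\begin{theorem}\label{t:model}
Let $F$ be a wild polynomial.
It is consistent with $\ZF$ that there are Dedekind infinite cardinals $\fa$ and $\fb$ such that
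\begin{enumerate}[label=\upshape(\roman*)]
  \item $\fa!=F(\fa)$ and $\fa!\leqslant^\ast\fa$;
  \item $\fb!<F(\fb)$, $F(\fb)\ndfto\fb!$, and $\fb!\leqslant^\ast\fb$.
\end{enumerate}
\end{theorem}

The atoms are added in $\omega$ steps.
Step $n$ provides a large set $I_n$ of labels for objects supported by the atoms already present.
Each label is represented both by a finite structure and by a permutation.
The permutations are the right translations of a free group by its generators.
They all move the same set of atoms, so that they cannot be combined as in the diagonal argument of Section~\ref{s:ZF}.
We then show that there are enough labels for all permutations and for all elements of $F(A)$.
The second count depends on using a witness of the greatest possible width.

\subsection{The construction}
We assume the axiom of choice.
Let $F=\langle H_j\mid j<s\rangle$.
Among all witnesses for the groups $H_j$, fix one, $(N,K)$, whose width $\nu$ is greatest.
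Let $H\leqslant\cals(d)$ be a group of $F$ for which it is a witness, and put
\[
M=\mov(N),\qquad R=d\setminus M.
\]
Both sets are $K$-invariant, and $M\neq\emptyset$; the set $R$ may be empty.

We define sets $A_0\subseteq A_1\subseteq\cdots$ and groups $\Gamma_n\leqslant\cals(A_n)$
such that, for $n>0$, restriction to $A_{n-1}$ is a homomorphism from $\Gamma_n$ onto $\Gamma_{n-1}$
with a non-trivial kernel $\Delta_n$.
Let $A_0$ be denumerable and let $\Gamma_0$ be trivial.

Given $A_n$ and $\Gamma_n$, let $\kappa_n=2^{2^{|A_n|}}$.
Call a subgroup $U$ of $\Gamma_n$ \emph{admissible} if $n=0$ or $\Delta_n\nsubseteq U$.
Let $I_n$ be the $\Gamma_n$-set consisting of $\kappa_n$ disjoint copies of the coset space $\Gamma_n/U$ for each admissible $U$.
There are at most $\kappa_n$ subgroups, and the trivial one is admissible, so $|I_n|=\kappa_n$.
Since $\Delta_n$ is normal,
\begin{equation}\label{e:fresh}
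\text{if $n>0$, then every $i\in I_n$ is moved by some $g\in\Delta_n$.}
\end{equation}
Let $A_{n+1}$ be the disjoint union of $A_n$ and the following three sets:
\begin{itemize}
  \item a copy $R_n=\{r_n\mid r\in R\}$ of $R$;
  \item the set $P_n=I_n\times M$;
  \item the free group $Y_n$ with basis $I_n$.
\end{itemize}
Thus $|A_{n+1}|=\kappa_n$.
The action of $\Gamma_n$ on $I_n$ extends to an action on $Y_n$ by group automorphisms.
Given $g\in\Gamma_n$, $k\in K$, a family $(k_i)_{i\in I_n}$ of elements of the coset $kN$, and $w\in Y_n$,
let $[g,k,(k_i),w]$ be the permutation of $A_{n+1}$ that extends $g$ and acts on $R_n$, $P_n$ and $Y_n$ by
\[
r_n\mapsto(k(r))_n,\qquad(i,a)\mapsto(g(i),k_i(a)),\qquad y\mapsto w\cdot g(y).
\]
Let $\Gamma_{n+1}$ be the set of all these permutations. We have
\[
[g,k,(k_i),w]\circ[g',k',(k'_i),w']=[gg',\,kk',\,(k_{g'(i)}k'_i),\,w\cdot g(w')],
\]
and since $N\trianglelefteq K$, it follows that $\Gamma_{n+1}$ is a group.
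Restriction maps it onto $\Gamma_n$, and the kernel contains the left translations of $Y_n$.
This completes the recursion.

Put
\[
A=\bigcup_{n\in\omega}A_n,\qquad R^\ast=\bigcup_{n\in\omega}R_n,\qquad B=A\setminus\bigcup_{n\in\omega}Y_n.
\]
Let $\calg$ be the group of all $\pi\in\cals(A)$ such that $\pi\upharpoonright A_n\in\Gamma_n$ for every $n$,
and let $\calg_n$ be the normal subgroup of $\calg$ that fixes $A_n$ pointwise.
By passing repeatedly from $g$ to $[g,1,(1),1]$,
every element of $\Gamma_n$ extends to an element of $\calg$ that fixes $R_l$ pointwise for all $l\geqslant n$.
In particular $\calg/\calg_n\cong\Gamma_n$, and for $n>0$ the image of $\calg_{n-1}$ in $\Gamma_n$ is $\Delta_n$.

We now regard $A$ as the set of atoms.
Let $\calv$ be the permutation model given by $\calg$, with the subsets of the sets $A_n$ as supports.
Every element of $\calv$ is fixed by some $\calg_n$.

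\subsection{Objects with a given support}
Let $m\geqslant n$. By extending elements of $\Gamma_{m+1}$ as above, we find the following permutations in $\calg_n$:
\begin{enumerate}[label=\upshape(\alph*)]
  \item for $i\in I_m$ and $h\in N$, one that acts as $h$ on $\{i\}\times M$
        and fixes all other points of $A_{m+1}\cup R^\ast$;\label{a}
  \item for $w\in Y_m$, one that acts as $y\mapsto wy$ on $Y_m$
        and fixes all other points of $A_{m+1}\cup R^\ast$;\label{b}
  \item for $k\in K$, one that acts as $(i,a)\mapsto(i,k(a))$ on $P_m$;\label{c}
  \item if $m>n$, for $g\in\Delta_m$ and $w\in Y_m$, one that acts as $(i,a)\mapsto(g(i),a)$ on $P_m$
        and as $y\mapsto w\cdot g(y)$ on $Y_m$.\label{d}
\end{enumerate}

\begin{lemma}\label{l:twins}
Let $m\geqslant n$, $a\in P_m\cup Y_m$, and $b\in A\setminus\{a\}$.
If $a$ and $b$ have the same stabilizer in $\calg_n$, then $a,b\in Y_n$.
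\end{lemma}
\begin{proof}
Some permutation $\pi$ of type \ref{a} or \ref{b} moves $a$, and hence moves $b$.
Since $\pi$ fixes $A_m\cup R^\ast$ pointwise, $b\in P_l\cup Y_l$ for some $l\geqslant m$.
Exchanging the roles of $a$ and $b$ gives $l=m$.
The form of $\pi$ now shows that $a$ and $b$ lie in the same set $\{i\}\times M$ or both lie in $Y_m$.
The first case is excluded by \ref{c}, because distinct points of $M$ have distinct stabilizers in $K$.
So $a,b\in Y_m$.

Suppose that $m>n$. For $g\in\Delta_m$, the permutation of type \ref{d} with $w=a\cdot g(a)^{-1}$ fixes $a$.
It therefore fixes $b$, which means that $g(a^{-1}b)=a^{-1}b$.
As $g$ acts on reduced words letter by letter, it fixes every generator that occurs in the reduced word for $a^{-1}b$.
This word is non-empty and $g\in\Delta_m$ was arbitrary, contrary to \eqref{e:fresh}.
\end{proof}

\begin{lemma}\label{l:perms}
If $u\in\cals(A)$ is fixed by $\calg_n$, then $\mov(u)\subseteq A_n\cup R^\ast\cup Y_n$.
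At most $\kappa_n$ permutations of $A$ are fixed by $\calg_n$.
\end{lemma}
\begin{proof}
Since $u$ commutes with $\calg_n$, the atoms $a$, $u(a)$ and $u^{-1}(a)$ have the same stabilizer in $\calg_n$.
By Lemma~\ref{l:twins}, $u$ fixes every point outside $A_n\cup R^\ast\cup Y_n$ and maps $Y_n$ onto itself.
Hence it also maps $A_n\cup R^\ast$ onto itself.
By \ref{b}, $u(y)=y\cdot u(1)$ for all $y\in Y_n$, where $1$ is the identity of $Y_n$.
As $R^\ast$ is countable, there are at most $2^{|A_n|}\cdot|Y_n|=\kappa_n$ possibilities for $u$.
\end{proof}

\begin{lemma}\label{l:structures}
At most $\kappa_n$ elements of $F(A)$ are fixed by $\calg_n$.
\end{lemma}
\begin{proof}
Let $z=tH_j$ be fixed by $\calg_n$, and let $y=\car(z)$.
It suffices to show that $y\subseteq A_{n+1}\cup R^\ast$, since this set has cardinality $\kappa_n$.
The set $y$ is finite and $\calg_n$-invariant, so by \ref{b} it is disjoint from $Y_l$ for all $l\geqslant n$.
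Suppose that $y$ meets $P_m$ for some $m>n$, and take the greatest such $m$. Then
\begin{equation}\label{e:top}
y\setminus P_m\subseteq A_m\cup R^\ast.
\end{equation}

Let $K'=\{\pi\upharpoonright y\mid\pi\in\calg_n\}$, which is a subgroup of $\Aut(z)$.
Let $N'$ consist of the elements of $K'$ that fix $y\setminus P_m$ pointwise.
Since $P_m$ is $\calg$-invariant, $N'\trianglelefteq K'$.
By \ref{a} and \eqref{e:top}, $\mov(N')=y\cap P_m\neq\emptyset$.
By Lemma~\ref{l:twins}, distinct points of this set have distinct stabilizers in $\calg_n$, and hence in $K'$.
So $(N',K')$ is a witness for $\Aut(z)$.

Let $(i,a)\in y\cap P_m$. By \eqref{e:fresh}, there is a $g\in\Delta_m$ with $g(i)\neq i$.
By \ref{c} and \ref{d}, the $K'$-orbit of $(i,a)$ includes
\[
\{i,g(i)\}\times\{k(a)\mid k\in K\},
\]
and so has at least $2\nu$ points.
Thus $(t^{-1}N't,\,t^{-1}K't)$ is a witness for $H_j$ of width at least $2\nu$.
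This contradicts the choice of $\nu$.
\end{proof}

\subsection{The injections}

\begin{lemma}\label{l:code}
Let $X\in\calv$ be a $\calg$-invariant set such that, for each $n$, at most $\kappa_n$ elements of $X$ are fixed by $\calg_n$.
Then, in $\calv$,
\[
|X|\leqslant|B^{(H)}|,\qquad|X|\leqslant|\cals(A)|,\qquad|X|\leqslant^\ast|B|.
\]
\end{lemma}
\begin{proof}
Let $I$ be the disjoint union of the sets $I_n$, with $\calg$ acting on $I_n$ through $\Gamma_n$.
Let $X_n$ be the set of $v\in X$ for which $n$ is least such that $\calg_n$ fixes $v$.
These sets partition $X$. They are $\calg$-invariant, because the groups $\calg_n$ are normal,
and $\calg$ acts on $X_n$ through $\Gamma_n$.
The stabilizer in $\Gamma_n$ of any $v\in X_n$ is admissible, since for $n>0$ the group $\calg_{n-1}$ does not fix $v$.
As $X_n$ has at most $\kappa_n$ orbits, we can choose isomorphisms of these orbits onto distinct orbits of $I_n$.
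Their union over all $n$ is a $\calg$-equivariant injection $\lambda:X\to I$.

For $i\in I_n$, define an injection $t_i:d\to B$ by
\[
t_i(r)=r_n\quad(r\in R),\qquad t_i(a)=(i,a)\quad(a\in M),
\]
and put $z_i=t_iH$.
Let $u_i$ be the permutation of $A$ that acts on $Y_n$ as $y\mapsto y\cdot i$ and fixes all other atoms.
Both $i\mapsto z_i$ and $i\mapsto u_i$ are injective on $I$; we check that they are equivariant.

Let $\pi\in\calg$, let $\pi\upharpoonright A_{n+1}=[g,k,(k_i),w]$, and let $i\in I_n$.
Since $N$ fixes $R$ pointwise, $k_i$ agrees with $k$ on $R$.
Hence $\pi\circ t_i=t_{g(i)}\circ k_i$, and as $k_i\in H$, we get $\pi(z_i)=z_{g(i)}$.
For $y\in Y_n$ we have
\[
\pi(u_i(y))=w\cdot g(y)\cdot g(i)=u_{g(i)}(\pi(y)),
\]
so $\pi(u_i)=u_{g(i)}$.
In particular $z_i$ and $u_i$ are fixed by $\calg_n$, and they belong to $\calv$.

The injections $v\mapsto z_{\lambda(v)}$ and $v\mapsto u_{\lambda(v)}$ on $X$ are therefore fixed by $\calg$.
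So is the surjection $(\lambda(v),a)\mapsto v$ ($v\in X$, $a\in M$) from a subset of $B$ onto $X$.
All three maps belong to $\calv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
In $\calv$, let $\fa=|A|$ and $\fb=|B|$.
Both are Dedekind infinite, since $\calg$ fixes $A_0$ pointwise.
By Lemmas~\ref{l:perms} and~\ref{l:structures}, we may apply Lemma~\ref{l:code}
to the set of permutations of $A$ that lie in $\calv$, and also to $F(A)$.
In $\calv$ this gives
\[
\fb!\leqslant\fa!\leqslant\fb^{(H)}\leqslant F(\fb)\leqslant F(\fa)\leqslant\fa!
\qquad\text{and}\qquad
\fb!\leqslant\fa!\leqslant^\ast\fb\leqslant\fa.
\]
By the Cantor--Bernstein theorem, (i) follows.

For (ii), it remains to show that $\fb^{(H)}\ndfto\fb!$ in $\calv$.
Let $f\in\calv$ map $B^{(H)}$ into $\cals(B)$, and choose $n$ such that $\calg_n$ fixes $f$.
The $\kappa_n$ structures $z_i$ ($i\in I_n$) from the preceding proof are fixed by $\calg_n$, and so are their images under $f$.
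By Lemma~\ref{l:perms}, applied to their extensions by the identity, these images move only points of $A_n\cup R^\ast$.
So there are at most $2^{|A_n|}<\kappa_n$ such images, and one fibre of $f$ contains infinitely many of the $z_i$ with $i\in I_n$.
An injective $\omega$-sequence of these is fixed by $\calg_n$ and hence lies in $\calv$.
Thus this fibre is Dedekind infinite in $\calv$.

An application of the Jech--Sochor theorem finishes the proof.
\end{proof}

\section{Conclusion}
We record some special cases. The first answers Question~6.4 of \cite{SY}.

\begin{corollary}\label{c:transitive}
For each $n\geqslant3$, it is consistent with $\ZF$ that $\fa!=[\fa]^n$ for some Dedekind infinite cardinal $\fa$.
More generally, let $H$ be a transitive group of degree at least $2$.
If distinct points have distinct stabilizers in $H$, then $\fa!=\fa^{(H)}$ is consistent for a Dedekind infinite $\fa$.
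Otherwise, $\ZF$ proves that $\fa!\nleqslant\fa^{(H)}$ for all infinite $\fa$.
\end{corollary}
\begin{proof}
Combine Fact~\ref{f:groups}(iii) with Theorems~\ref{t:model} and~\ref{t:bounded}.
\end{proof}

For instance, let $H$ be the dihedral group of degree $n\geqslant3$,
so that $x^{(H)}$ is the set of undirected $n$-cycles with vertices in $x$.
For infinite $x$, this set can consistently be equinumerous with $\cals(x)$ if and only if $n$ is odd.

By \cite[Proposition~4.3]{SY}, $\ZF$ does not prove $[[[\fa]^2]^2]^2\leqslant\fa!$.
The reverse inequality is refutable, however often the operation is iterated.

\begin{corollary}
In $\ZF$, if $\fb$ is obtained from an infinite cardinal $\fa$ by finitely many applications of
sum, product and $\mathfrak{c}\mapsto[\mathfrak{c}]^2$, then $\fa!\nleqslant\fb$.
\end{corollary}
\begin{proof}
As explained in Section~\ref{s:prelim}, $\fb=F(\fa)$ for a polynomial $F$
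whose groups are the automorphism groups of objects built from points by forming ordered and unordered pairs.
A permutation of odd order that fixes a pair fixes both of its members.
By induction, an automorphism of odd order fixes every point of the object.
So the groups of $F$ are $2$-groups, and Fact~\ref{f:groups}(ii) and Theorem~\ref{t:bounded} apply.
\end{proof}

\subsection{Open problems}
Part (ii) of Theorem~\ref{t:model} holds for every wild species, since it can be applied to a single wild group of the species.
Our proof of part (i) needs a witness of greatest width, and the model depends on this witness.
We therefore leave two questions open.

\begin{question}
Does Theorem~\ref{t:model}(i) extend to every wild species?
\end{question}

\begin{question}
Can one infinite cardinal $\fa$ satisfy $\fa!=\fa^{(H)}$ for all wild groups $H$ at once?
\end{question}

\subsection{Summary}
For polynomials the comparison with the factorial is complete.
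In the table, $\parallel$ denotes incomparability.
A check mark means that the relation consistently holds for some Dedekind infinite $\fa$,
and \textsf{X} means that $\ZF$ refutes it for all infinite $\fa$.

\begin{theorem}\label{t:table}
For a polynomial $F$, the possible relations between $\fa!$ and $F(\fa)$ are as follows.
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|}\hline
The groups of $F$                    & $\fa!>$      & $\fa!\parallel$ & $\fa!=$      & $\fa!<$      \\ \hline
all centralizer groups               & $\checkmark$ & \textsf{X}      & \textsf{X}   & \textsf{X}   \\ \hline
all tame, not all centralizer groups & $\checkmark$ & $\checkmark$    & \textsf{X}   & \textsf{X}   \\ \hline
at least one wild                    & $\checkmark$ & $\checkmark$    & $\checkmark$ & $\checkmark$ \\ \hline
\end{tabular}
\end{center}
\end{theorem}
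\begin{proof}
By Fact~\ref{f:groups}(i), each polynomial belongs to exactly one row.
The first column follows from $F(\aleph_0)\leqslant\aleph_0<\aleph_0!$.
The second follows from Corollary~\ref{c:central} and Proposition~\ref{p:fraenkel},
and the last two from Theorems~\ref{t:bounded} and~\ref{t:model}.
\end{proof}

\end{document}
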